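\documentclass[11pt, reqno]{amsart}
\usepackage{amssymb, amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\alg}{\overline{\mathbb{Q}}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Qc}{\mathcal{Q}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Fil}{\mathrm{Fil}}
\DeclareMathOperator{\divi}{div}

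\title[Periods, gamma values and Hadamard's theorem]{Periods, gamma values and \\ Hadamard's factorization theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fres\'an proved an alternating form of the Gross-Deligne period conjecture for smooth projective varieties with an automorphism of finite order, as a consequence of the product formula of Saito and Terasoma. We give a short proof of his theorem that does not use this formula. The variety is cut into covers $y^d=f$, and the determinant of periods of $f^s$ is viewed as a function of the complex variable $s$. Once gamma factors are removed, it is an entire function of order at most one without zeros, hence an exponential.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Gross's work on the Chowla-Selberg formula \cite{Gro78} led him and Deligne to predict that the Hodge type of a geometric Hodge structure with multiplication by an abelian number field determines its periods, as products of gamma values. Anderson \cite{And82} settled the case of weight one, and Kahn and Otsubo \cite{KO26} have recently returned to motives of abelian type. For an arbitrary smooth projective variety with an automorphism of finite order, Maillot and R\"ossler \cite{MR04} obtained a result on absolute values of periods by Arakelov geometry. Fres\'an \cite{Fre17} then proved the conjecture for the alternating product of the determinants of cohomology. His proof, the only one we know of, goes through the Saito-Terasoma theorem \cite{ST97}. The aim of this paper is to give a direct one.

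\subsection{The reflection formula} \

\noindent
The method can be seen on the multiplicative group, with coordinate $x$. The global logarithmic forms, with the differential $\dd+s\,\dd x/x$, make up a complex with two generators, $1$ and $\dd x/x$. Multiply them by $x^s$, evaluate the first at $x=1$ and integrate the second along the unit circle. The ratio of the results is
$$
\Delta(s)=\frac{s}{\exp(2\pi i s)-1}.
$$
Suppose that we do not know Euler's reflection formula, and put
$$
\Phi(s)=\frac{\Delta(s)}{\Gamma(1-s)\Gamma(1+s)}.
$$
The poles cancel, so $\Phi$ is entire and has no zeros. It is a quotient of entire functions of order one, so Hadamard's theorem gives $\Phi(s)=\Phi(0)\exp(\beta s)$. The relation $\Phi(s+1)=-\Phi(s)$ shows that $\exp(\beta)=-1$. Finally, $\Phi(0)=(2\pi i)^{-1}$ comes from the ordinary cohomology of $\mathbb{G}_m$. This determines $\Delta(a/d)$ in terms of gamma values, up to a $d$-th root of $\pm 1$.

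The argument uses only the zeros and poles of $\Delta$, its growth, its behaviour under $s\mapsto s+1$ and its value at $0$. We shall see that all four are available when $x$ is replaced by any invertible function on a smooth affine variety of any dimension, although the integrals can no longer be evaluated.

\subsection{Plan} \

\noindent
Sect.~\ref{sec-results} states the results and compares the proof with earlier work. In Sect.~\ref{sec-fs} we compute the determinant of periods of $f^s$. In Sect.~\ref{sec-kummer} we set $s=\lambda/d$ to get the periods of the cover $y^d=f$. The general case follows in Sect.~\ref{sec-proof} by stratification.

\subsection{Conventions}

\begin{itemize}
\item We fix an integer $d\geq 2$, a primitive $d$-th root of unity $\xi$, and a subfield $K$ of $\CC$ containing $\xi$.
\item For non-zero complex numbers or meromorphic functions, $u\sim v$ means that $u/v$ is a constant in $K^\times$. For another field $L$ we write $\sim_{L^\times}$.
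\item A \emph{variety} is a reduced quasi-projective $K$-scheme of pure dimension. It need not be connected. Euler characteristics of coherent sheaves and degrees of zero-cycles are taken over $K$.
\item We write $x=[x]+\{x\}$ with $[x]\in\ZZ$ and $0\leq\{x\}<1$. Rational powers of positive real numbers are positive. The exterior derivative is $\dd$.
\end{itemize}

\section{Main results}\label{sec-results}

\subsection{Periods of eigenspaces} \

\noindent
Let $V$ be a smooth variety and $g$ an automorphism of $V$ with $g^d=1$. A subscript $\lambda\in\ZZ/d$ will denote the eigenspace of $g^\ast$ for the eigenvalue $\xi^\lambda$. Integration of forms gives isomorphisms
$$
\rho^j_\lambda\colon H^j_{dR}(V/K)_\lambda\otimes_K\CC\stackrel{\sim}{\longrightarrow}H^j(V(\CC),K)_\lambda\otimes_K\CC .
$$
Taking determinants in $K$-bases, and writing $F$ for the Hodge filtration, we set
\begin{align*}
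\Pi_\lambda(V)&=\prod_j(\det\rho^j_\lambda)^{(-1)^j}\in\CC^\times/K^\times,\\
\nu_\lambda(V)&=\sum_{j,p}(-1)^j\,p\,\dim\Gr_F^pH^j(V(\CC),\CC)_\lambda .
\end{align*}
The same quantities for the whole cohomology are denoted by $\Pi(V)$ and $\nu(V)$.

Suppose that $X$ is smooth and projective and that $\lambda\in(\ZZ/d)^\times$. Let $H^j(X,g)$ be the summand of $H^j(X(\CC),\QQ)$ on which the eigenvalues of $g^\ast$ have order exactly $d$. It is a $\QQ(\xi)$-vector space, and $H=\det_{\QQ(\xi)}H^j(X,g)$ is a Hodge structure with multiplication by $\QQ(\xi)$. The $\lambda$-line of $H\otimes_\QQ K$ is $\det H^j(X(\CC),K)_\lambda$. The Gross-Deligne period $P_\lambda(H)$ is obtained by evaluating a non-zero $\QQ$-linear form on $H$ at a generator of $\det H^j_{dR}(X/K)_\lambda$; it is set to $1$ if $H^j(X,g)=0$. Such a form induces a non-zero $K$-linear form on the $\lambda$-line, so $P_\lambda(H)\sim\det\rho^j_\lambda$. Thus, with $h^{p,q}_\lambda(X)=\dim H^{p,q}(X)_\lambda$,
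\begin{equation}\label{dictionary}
\begin{aligned}
\Pi_\lambda(X)&\sim\prod_jP_\lambda\bigl(\mathrm{det}_{\QQ(\xi)}H^j(X,g)\bigr)^{(-1)^j},\\
\nu_\lambda(X)&=\sum_j(-1)^j\sum_{p+q=j}p\,h^{p,q}_\lambda(X).
\end{aligned}
\end{equation}

\subsection{Statements} \

\noindent
The following is \cite[Thm.~A]{Fre17}.

\begin{maintheorem}[Fres\'an]\label{thmA}
Assume that $K\subseteq\alg$. Put $L=K(i,d^{\frac{1}{d-1}})$ and $w=\mathrm{lcm}(2,d)$. Let $X$ be a smooth projective variety over $K$ with an automorphism $g$ of order $d$. One can find $\varepsilon\colon\ZZ/d\to\QQ$ and algebraic numbers $\alpha_\lambda$ with $\alpha_\lambda^w\in K^\times$ such that, for every $\lambda\in(\ZZ/d)^\times$,
\begin{gather*}
\sum_{a\in\ZZ/d}\varepsilon(a)\{\tfrac{a\lambda}{d}\}=\sum_j(-1)^j\sum_{p+q=j}p\,h^{p,q}_\lambda(X),\tag{i}\\
\prod_jP_\lambda\bigl(\mathrm{det}_{\QQ(\xi)}H^j(X,g)\bigr)^{(-1)^j}\sim_{L^\times}\alpha_\lambda\prod_{a=1}^{d-1}\Gamma\Bigl(1-\frac ad\Bigr)^{\varepsilon(a/\lambda)}.\tag{ii}
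\end{gather*}
\end{maintheorem}

We shall deduce it from a slightly more precise statement, valid without projectivity and for any $K$.

\begin{maintheorem}\label{thmB}
Let $X$ be a smooth variety with an automorphism $g$ such that $g^d=1$. There are an integer $M$, a function $\varepsilon_0\colon\ZZ/d\to\ZZ$ and elements $b,c\in K^\times$ such that, for every $\lambda\in(\ZZ/d)^\times$,
\begin{align*}
\nu_\lambda(X)&=M+\sum_{a\in\ZZ/d}\varepsilon_0(a)\{\tfrac{a\lambda}{d}\},\\
\Pi_\lambda(X)&\sim b^{1/2}\,c^{\lambda/d}\,(2\pi i)^M\prod_{a\in\ZZ/d}\Gamma\bigl(1-\{\tfrac{a\lambda}{d}\}\bigr)^{\varepsilon_0(a)}.
\end{align*}
\end{maintheorem}

Since $\xi\in K$, the class of $c^{\lambda/d}$ modulo $K^\times$ depends neither on the $d$-th root chosen nor on the integer representing $\lambda$.

\begin{remark}
In \cite{Fre17}, following an idea of Bloch, the problem is reduced to cyclic covers by equivariant blow-ups, and the gamma values are supplied by \cite{ST97}. Saito and Terasoma construct a relative Chow group by $K$-theory and a pairing on it by tame symbols. They then use Lefschetz pencils to reduce their formula to Terasoma's theorem on the projective line \cite{Ter94}. None of this is needed below. We use resolution of singularities, Deligne's comparison theorem, standard Hodge theory (including that of cyclic covers) and Hirzebruch-Riemann-Roch, all of which also enter \cite{Fre17}. To these we add the linear algebra of determinants of complexes and Hadamard's theorem. The longer route does give more, namely a description of $c$ in terms of a canonical zero-cycle. Theorem~\ref{thmA} does not ask for one, and we do not provide it.
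\end{remark}

\begin{remark}
Several ingredients are borrowed. The idea of studying such integrals through difference equations in the exponent goes back to Aomoto \cite{Aom75}. It was applied to determinants by Varchenko \cite{Var89} and by Loeser and Sabbah \cite{LS91}; see also Anderson \cite{And92}. Theorem~\ref{thmC} below is a variant of the formula of Loeser and Sabbah, and at rational $s$ it amounts to a weak form of a special case of \cite{ST97}. The filtration in Lemma~\ref{lem-lattice} appears in \cite[\S1]{ST97}. The passage to cyclic covers, the use of Riemann-Roch to match exponents with Hodge numbers, and the duality argument of Lemma~\ref{lem-trivial} are taken from \cite{Fre17}. What we add is the observation that a determinant taken on the level of logarithmic complexes and compact chains has visible growth and can be specialized at $s=0$ as well as at $s=\lambda/d$. Hadamard's theorem then connects the two values.
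\end{remark}

\section{The determinant of periods of \texorpdfstring{$f^s$}{f\^{}s}}\label{sec-fs}

Let $U$ be a smooth affine variety of dimension $n$ and $f$ an invertible function on $U$. Choose a smooth projective variety $Z$ in which $U$ is the complement of a simple normal crossings divisor $D=\sum D_k$, and write $\divi(f)=\sum m_kD_k$. In this section and the next, $A=\sum a_kD_k$ denotes a divisor such that $a_k=0$ whenever $m_k=0$.

\subsection{Determinants of complexes} \

\noindent
A \emph{based complex} is a bounded complex of finite free modules with chosen bases. For such a complex $C$ over a field, the line $\bigotimes(\det C^j)^{(-1)^j}$ is canonically isomorphic, up to sign, to $\bigotimes(\det H^j(C))^{(-1)^j}$. A quasi-isomorphism $\phi\colon C\to B$ of based complexes therefore has a non-zero determinant $\det\phi$, defined up to sign. It is multiplicative and depends only on the homotopy class of $\phi$. We need three further standard properties; see \cite{KM76} and \cite[App.~A]{GKZ94}.

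\begin{enumerate}
\item[(D1)] If $C$ and $B$ are based complexes over $K$ and $\phi$ is a quasi-isomorphism between their complexifications, then $\det\phi\sim\prod_j(\det H^j(\phi))^{(-1)^j}$, computed in $K$-bases of the cohomology.

\item[(D2)] Let $\phi$ be a morphism of based complexes over a domain $R$, and let $x\colon R\to\CC$ be a ring homomorphism such that $x(\phi)$ is a quasi-isomorphism. Then $\phi$ is a quasi-isomorphism over the fraction field. Moreover $\det\phi=u/v$ for some $u,v\in R$ with $x(uv)\neq0$, and $\det x(\phi)=\pm x(u)/x(v)$.

\item[(D3)] Let $\phi$ be a morphism of based complexes over $K[s]$ whose cone has torsion cohomology modules $H^j$. Then $\det\phi\sim\prod_j\mathrm{char}(H^j)^{(-1)^j}$, where $\mathrm{char}$ is the characteristic polynomial of multiplication by $s$.
\end{enumerate}

Property (D2) comes from Cayley's formula. Over a field, the cone of $\phi$ is acyclic if and only if its bases can be split as $I_j\sqcup J_j$ in such a way that each block $J_j\to I_{j+1}$ of the differential is square and invertible. In that case $\det\phi$ is an alternating product of the determinants of these blocks. A splitting that works for $x(\phi)$ also works for $\phi$.

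\subsection{The function \texorpdfstring{$\Delta_A$}{Delta}}\label{sec-delta} \

\noindent
\emph{De Rham side.} Let $s$ be an indeterminate and consider the complex of sheaves
$$
\Cc_A=\Omega_Z^\bullet(\log D)(A)\otimes_KK[s],\qquad\nabla=\dd+s\,\frac{\dd f}{f}\wedge{}.
$$
Its \v Cech complex for a finite affine cover of $Z$ is a bounded complex of free $K[s]$-modules. The cohomology of the latter is finitely generated, because each $H^q(Z,\Cc_A^p)$ is. As $K[s]$ is principal, the \v Cech complex is homotopy equivalent to a based complex $C_A$ over $K[s]$. Restriction to the affine variety $U$ gives a morphism
$$
C_A\longrightarrow(\Omega^\bullet(U)[s],\nabla),
$$
well defined up to homotopy.

\medskip\noindent
\emph{Betti side.} Fix a finite simplicial complex $T$ and a homotopy equivalence $T\to U(\CC)$ that is smooth on each simplex. One may, for instance, triangulate the intersection of $U(\CC)$ with a large closed ball in an affine embedding. On each simplex $\sigma$, fix a branch $\log_\sigma f$ of the logarithm of $f$. On the $t$-th face $\sigma_t$ of $\sigma$ we have $\log_\sigma f=\log_{\sigma_t}f+2\pi i\,n(\sigma,t)$ for an integer $n(\sigma,t)$.

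Let $\Rc$ be the ring of entire functions of exponential type, that is, those bounded by $\kappa\exp(\kappa|s|)$ for some $\kappa>0$. Let $B$ be the based complex of $\Rc$-valued simplicial cochains on $T$, with the twisted differential
$$
(\delta\gamma)(\sigma)=\sum_t(-1)^t\exp\bigl(2\pi i\,n(\sigma,t)s\bigr)\,\gamma(\sigma_t).
$$
For $s_0\in\CC$, the specialization $B(s_0)$ computes the cohomology of $U(\CC)$ with coefficients in the local system spanned by the branches of $f^{-s_0}$.

\medskip\noindent
\emph{Integration.} To $\omega\in\Omega^p(U)[s]$ we attach the cochain
$$
\sigma\longmapsto\int_\sigma\exp(s\log_\sigma f)\,\omega .
$$
Its values lie in $\Rc$, since $\log_\sigma f$ is bounded on the compact simplex $\sigma$. By Stokes' formula this defines a $K[s]$-linear morphism of complexes $\Omega^\bullet(U)[s]\to B$. Composing, we get a morphism of based complexes over $\Rc$,
$$
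\phi_A\colon C_A\otimes_{K[s]}\Rc\longrightarrow B .
$$

The residue of $\nabla$ on $\Oc_Z(A)$ along $D_k$ is $m_ks-a_k$. Call $s_0\in\CC$ \emph{good for $A$} if none of the numbers $m_ks_0-a_k$ is a positive integer. Equivalently, none of the functions $\Gamma(1+a_k-m_ks)$ has a pole at $s_0$. Deligne's comparison theorem \cite[Ch.~II, Thm.~6.2 and Cor.~6.10]{Del70} says that, if $s_0$ is good for $A$, then both arrows in
\begin{equation}\label{comparison}
C_A(s_0)\longrightarrow\bigl(\Omega^\bullet(U_\CC),\ \dd+s_0\,\dd f/f\bigr)\longrightarrow B(s_0)
\end{equation}
are quasi-isomorphisms. Every non-real $s_0$ is good, so (D2) allows the following definition.

\begin{definition}
We denote by $\Delta_A$ the meromorphic function $\det\phi_A$.
\end{definition}

By (D3), another choice of $C_A$ multiplies $\Delta_A$ by an element of $K^\times$.

\begin{lemma}\label{lem-basic}
\begin{enumerate}
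\item[]
\item[(a)] $\Delta_A$ is a quotient of two entire functions of exponential type.
\item[(b)] If $s_0$ is good for $A$, then $\Delta_A$ has neither a zero nor a pole at $s_0$, and $\Delta_A(s_0)=\pm\det\phi_A(s_0)$. In particular, $\Delta_0(0)\sim\Pi(U)$.
\item[(c)] $\Delta_{A+\divi(f)}(s+1)\sim\Delta_A(s)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a) and (b), apply (D2) to evaluation at a good point. At $s_0=0$ the second arrow of \eqref{comparison} is the usual de Rham-Betti comparison, so (D1) gives $\Delta_0(0)\sim\Pi(U)$.

For (c), multiplication by $f^{-1}$ identifies $\Cc_A$ with the complex obtained from $\Cc_{A+\divi(f)}$ by substituting $s+1$ for $s$. This substitution leaves the differential of $B$ unchanged, and the integrands agree because $f^{s+1}\cdot f^{-1}\omega=f^s\omega$.
\end{proof}

\subsection{The product formula} \

\noindent
Let $\Ec_k$ be the kernel of the residue map $\Omega^1_Z(\log D)|_{D_k}\to\Oc_{D_k}$. It is locally free on $D_k$, of rank $n-1=\dim D_k$. Put\footnote{This is the Euler characteristic of the space of complex points of $D_k$ lying on no other component of $D$, but we shall not need that.}
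$$
e_k=(-1)^{n-1}\deg c_{n-1}(\Ec_k).
$$
The alternating sum $\sum_p(-1)^p\mathrm{ch}(\Lambda^p\Ec_k)$ equals $(-1)^{n-1}c_{n-1}(\Ec_k)$ \cite[Ex.~3.2.5]{Ful84}, a class of top degree on $D_k$. Hirzebruch-Riemann-Roch therefore gives
\begin{equation}\label{hrr}
\sum_p(-1)^p\chi(D_k,\Lambda^p\Ec_k\otimes\Lc)=e_k\qquad\text{for every line bundle }\Lc\text{ on }D_k .
\end{equation}

\begin{maintheorem}\label{thmC}
There is a complex number $\beta$ with $\exp(\beta)\in K^\times$ such that, for all $A$,
$$
\Delta_A(s)\sim\Pi(U)\,\exp(\beta s)\prod_k\Gamma(1+a_k-m_ks)^{e_k}.
$$
\end{maintheorem}

\subsection{Changing the divisor} \

\noindent
A single computation gives both the gamma factors and the Hodge numbers. For the latter, set
$$
M_A=\sum_p(-1)^p\,p\,\chi\bigl(Z,\Omega^p_Z(\log D)(A)\bigr).
$$

\begin{lemma}\label{lem-lattice}
If $m_k\neq0$, then
$$
\Delta_A\sim(a_k-m_ks)^{e_k}\,\Delta_{A-D_k}\qquad\text{and}\qquad M_A=M_{A-D_k}-e_k .
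$$
\end{lemma}

\begin{proof}
Put $\ell=m_ks-a_k$ and $\Qc=\Cc_A/\Cc_{A-D_k}$, so that $\Qc^p=\Omega^p_Z(\log D)(A)|_{D_k}[s]$. Let $h\colon\Qc^{p}\to\Qc^{p-1}$ be contraction with the residue map along $D_k$. Its kernel is $\Nc^p[s]$, where $\Nc^p=\Lambda^p\Ec_k\otimes\Oc_Z(A)|_{D_k}$. The residue map is surjective, so we have exact sequences
\begin{equation}\label{koszul}
0\longrightarrow\Nc^p[s]\longrightarrow\Qc^p\stackrel{h}{\longrightarrow}\Nc^{p-1}[s]\longrightarrow0 .
\end{equation}
They are defined over $K$, and together with \eqref{hrr} they give
$$
M_A-M_{A-D_k}=\sum_p(-1)^p\,p\,\bigl(\chi(\Nc^p)+\chi(\Nc^{p-1})\bigr)=-\sum_p(-1)^p\chi(\Nc^p)=-e_k .
$$

Take local coordinates adapted to $D$ in which $D_k$ is given by $x_1=0$. Then $h$ is induced by contraction with $\theta=x_1\partial/\partial x_1$. By Cartan's formula, $\nabla h+h\nabla$ is induced by $\mathrm{Lie}_\theta+s\,\theta(f)/f$. On $\Qc$, the Lie derivative acts as $-a_k$ and $\theta(f)/f$ acts as $m_k$. Hence
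$$
\nabla h+h\nabla=\ell\qquad\text{on }\Qc .
$$
Filter $\Qc$ by the subcomplexes
$$
\Fil^p=\bigl[\,\Nc^p[s]\to\Qc^{p+1}\to\Qc^{p+2}\to\cdots\bigr],
$$
where $\Nc^p[s]$ sits in degree $p$. We have $\Fil^0=\Qc$ and $\Fil^n=0$. By \eqref{koszul}, and because $h\nabla=\ell$ on the kernel of $h$,
$$
\Fil^p/\Fil^{p+1}\simeq\bigl[\,\Nc^p[s]\stackrel{\ell}{\longrightarrow}\Nc^p[s]\,\bigr]\qquad\text{in degrees }p,\ p+1 .
$$
The hypercohomology of this complex in degree $p+q+1$ is $H^q(\Nc^p)\otimes_KK[s]/(\ell)$.

The inclusion $\Cc_{A-D_k}\subset\Cc_A$ induces a morphism $\iota\colon C_{A-D_k}\to C_A$ such that $\phi_A\circ\iota$ is homotopic to $\phi_{A-D_k}$. The cone of $\iota$ computes the hypercohomology of $\Qc$. Characteristic polynomials are multiplicative in exact sequences, so (D3) and \eqref{hrr} give
$$
\det\iota\sim\ell^{\,-\sum_p(-1)^p\chi(\Nc^p)}=\ell^{-e_k}.
$$
Since $\Delta_{A-D_k}=\pm\Delta_A\cdot\det\iota$, the lemma follows.
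\end{proof}

\subsection{Proof of Theorem \ref{thmC}} \

\noindent
Put
$$
\Phi_A(s)=\Delta_A(s)\prod_k\Gamma(1+a_k-m_ks)^{-e_k},\qquad\Phi=\Phi_0 .
$$
By Lemma~\ref{lem-lattice} and the identity $\Gamma(1+z)=z\Gamma(z)$, we have $\Phi_A\sim\Phi$ for all $A$.

Any given $s_0\in\CC$ is good for some $A$: take $a_k>|m_ks_0|$ whenever $m_k\neq0$. By Lemma~\ref{lem-basic}(b), $\Phi_A$ then has neither a zero nor a pole at $s_0$. Hence $\Phi$ is an entire function without zeros.

By Lemma~\ref{lem-basic}(a), and because $1/\Gamma$ is entire of order one, $\Phi$ is a quotient of two entire functions of order at most one. These two functions have the same zeros, with multiplicities. By Hadamard's factorization theorem \cite[\S8.24]{Tit39}, their quotient is the exponential of a polynomial of degree at most one:
$$
\Phi(s)=\Phi(0)\exp(\beta s).
$$
Here $\Phi(0)=\Delta_0(0)\sim\Pi(U)$. Finally, Lemma~\ref{lem-basic}(c) gives
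$$
\Phi(s+1)\sim\Phi_{\divi(f)}(s+1)\sim\Phi(s),
$$
which says that $\exp(\beta)\in K^\times$. \qed

\section{Periods of Kummer covers}\label{sec-kummer}

With $U$ and $f$ as above, let $V\subset U\times\mathbb{G}_m$ be defined by $y^d=f$, and let $g$ be the automorphism of $V$ over $U$ with $g^\ast y=\xi y$. We call $(V,g)$ a \emph{Kummer cover}. For $0\leq\lambda<d$, put
$$
A_\lambda=\sum_k\bigl[\tfrac{m_k\lambda}{d}\bigr]D_k .
$$

We use the Hodge numbers of cyclic covers, due to Esnault and Viehweg \cite[\S3]{EV92}; see also \cite[Lemma~1.2]{Ara14}. Suppose that $\Lc^d\simeq\Oc_Z(D')$, with $D'$ effective and of support $D$. Their result is that the $\lambda$-eigenspace of $\Gr_F^pH^{p+q}$ of the associated \'etale cover of $U$ is the complexification of $H^q(Z,\Omega_Z^p(\log D)\otimes\Lc^{-\lambda}([\lambda D'/d]))$. To apply it to $V$, write $\divi(f)=D'-dD''$, where $D'$ has multiplicity between $1$ and $d$ along each $D_k$, and take $\Lc=\Oc_Z(D'')$. Then $\Lc^{-\lambda}([\lambda D'/d])=\Oc_Z(A_\lambda)$. Therefore
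\begin{equation}\label{ev}
\nu_\lambda(V)=M_{A_\lambda},\qquad\text{and in particular}\qquad\nu(U)=M_0 .
\end{equation}

\begin{proposition}\label{prop-kummer}
There is an element $c\in K^\times$ such that, for $0\leq\lambda<d$,
\begin{align*}
\nu_\lambda(V)&=\nu(U)+\sum_ke_k\{\tfrac{m_k\lambda}{d}\},\\
\Pi_\lambda(V)&\sim\Pi(U)\,c^{\lambda/d}\prod_k\Gamma\bigl(1-\{\tfrac{m_k\lambda}{d}\}\bigr)^{e_k}.
\end{align*}
\end{proposition}

\begin{proof}
Lemma~\ref{lem-lattice} gives $M_A=M_0-\sum a_ke_k$. For the principal divisor $A=\divi(f)$ we have $M_A=M_0$, so $\sum m_ke_k=0$. Hence
$$
M_{A_\lambda}=M_0+\sum_ke_k\bigl(\tfrac{m_k\lambda}{d}-[\tfrac{m_k\lambda}{d}]\bigr),
$$
and the first formula follows from \eqref{ev}.

For the second, take $A=A_\lambda$ and $s_0=\lambda/d$. The numbers $m_ks_0-a_k=\{m_k\lambda/d\}$ lie in $[0,1)$, so $s_0$ is good for $A$. All three complexes in \eqref{comparison} are defined over $K$, because $s_0$ and $\exp(2\pi is_0)$ belong to $K$. So is the first arrow.

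The map $\omega\mapsto y^\lambda\omega$ identifies the middle complex with $\Omega^\bullet(V)_\lambda$. Let $\widetilde T\to T$ be the pull-back of the covering $V(\CC)\to U(\CC)$. Each simplex $\sigma$ has a unique lift $\tilde\sigma$ on which $y=\exp(\frac1d\log_\sigma f)$. Evaluation on these lifts identifies the $\lambda$-eigenspace of the $K$-valued cochains of $\widetilde T$ with the $K$-form of $B(s_0)$. The second arrow of \eqref{comparison} now reads $y^\lambda\omega\mapsto(\int_{\tilde\sigma}y^\lambda\omega)_\sigma$, so it induces the maps $\rho^j_\lambda$ of $V$. By (D1) and Lemma~\ref{lem-basic}(b),
$$
\Pi_\lambda(V)\sim\Delta_{A_\lambda}(\lambda/d).
$$
Theorem~\ref{thmC} gives the result, with $c=\exp(\beta)$.
\end{proof}

\section{Proof of Theorems \ref{thmA} and \ref{thmB}}\label{sec-proof}

\subsection{Stratifications} \

\noindent
Let $X$ be a smooth variety with an automorphism $g$ such that $g^d=1$. For a smooth $g$-stable closed subvariety $W$ of codimension $r$, there is a Gysin sequence
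$$
\cdots\to H^{j-2r}(W)(-r)\to H^j(X)\to H^j(X\setminus W)\to H^{j+1-2r}(W)(-r)\to\cdots
$$
in de Rham and in Betti cohomology. It is $g$-equivariant, it is compatible with the comparison isomorphisms, and it is an exact sequence of mixed Hodge structures \cite[\S6]{Jan90}. The twist $(-r)$ multiplies periods by $(2\pi i)^r$ and shifts the Hodge filtration by $r$.

By a \emph{stratification} we mean a finite chain $X=W_0\supset W_1\supset\cdots\supset\emptyset$ of reduced $g$-stable closed subschemes whose differences $V_t=W_t\setminus W_{t+1}$ are smooth varieties. Let $r_t$ be the codimension of $V_t$. Applying the Gysin sequence to each $V_t\subset X\setminus W_{t+1}$, we obtain
\begin{equation}\label{additive}
\Pi_\lambda(X)\sim(2\pi i)^{N_\lambda}\prod_t\Pi_\lambda(V_t),\qquad\nu_\lambda(X)=N_\lambda+\sum_t\nu_\lambda(V_t),
\end{equation}
where $N_\lambda=\sum_{t,j}(-1)^jr_t\dim H^j(V_t(\CC),\CC)_\lambda$. Since $g^\ast$ preserves rational cohomology, the integer $N_\lambda$ is the same for all $\lambda\in(\ZZ/d)^\times$. The formulas \eqref{additive} also hold for $\Pi$ and $\nu$: take $g=1$ and $\lambda=0$.

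\begin{lemma}\label{lem-trivial}
Every smooth variety $U$ satisfies $\Pi(U)\sim b^{1/2}(2\pi i)^{\nu(U)}$ for some $b\in K^\times$.
\end{lemma}

\begin{proof}
Let $Z$ be smooth and projective of dimension $n$, with Betti numbers $b_j$ and Euler characteristic $\chi$. Poincar\'e duality is a perfect pairing $H^j(Z)\otimes H^{2n-j}(Z)\to\QQ(-n)$, compatible with the comparison. So the determinants of periods in degrees $j$ and $2n-j$ have product $(2\pi i)^{nb_j}$ modulo $K^\times$. This gives $\Pi(Z)^2\sim(2\pi i)^{n\chi}$. The symmetry $h^{p,q}=h^{n-p,n-q}$ gives $2\nu(Z)=n\chi$, which proves the lemma for $Z$.

In general, embed $U$ as a dense open subset of such a $Z$, and stratify $Z$ by $U$ and varieties of smaller dimension. By \eqref{additive}, the quantity $\Pi\cdot(2\pi i)^{-\nu}$ is multiplicative over the strata. We conclude by induction on the dimension.
\end{proof}

\begin{lemma}\label{lem-strat}
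There is a stratification of $X$ in which every stratum is either a Kummer cover or is fixed pointwise by $g^u$ for some $0<u<d$.
\end{lemma}

\begin{proof}
Let $G=\ZZ/d$ act through $g$. By noetherian induction, it is enough to find a non-empty $G$-stable open subset of one of these two kinds in any non-empty reduced $G$-stable closed subscheme $W$. After shrinking $W$, we may assume that it is smooth and that $G$ permutes its components transitively.

If a non-zero element of $G$ acts as the identity on one component, it does so on all of them, because $G$ is abelian. Then $W$ is of the second kind.

Otherwise the fixed loci of the non-zero elements are nowhere dense, and we remove them. Now $\pi\colon W\to W/G$ is an \'etale $G$-torsor over a smooth variety. The $\xi$-eigensheaf of $\pi_\ast\Oc_W$ is invertible, so it has a generator $y$ over some non-empty affine open subset $U$. Then $f=y^d$ is a unit on $U$, and $\pi^{-1}(U)$ is the Kummer cover $y^d=f$. These assertions can be checked \'etale locally, where the torsor is trivial.
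\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
By \eqref{additive}, the statement holds for $X$ if it holds for all the strata of Lemma~\ref{lem-strat}. Indeed, it suffices to add up the integers $M$ together with $N_\lambda$, to add up the functions $\varepsilon_0$, and to take the products of the constants $b$ and of the constants $c$.

On a stratum fixed by $g^u$ with $0<u<d$, no primitive $d$-th root of unity is an eigenvalue of $g^\ast$. Thus $\Pi_\lambda=1$ and $\nu_\lambda=0$ for $\lambda\in(\ZZ/d)^\times$. For a Kummer cover, Proposition~\ref{prop-kummer} and Lemma~\ref{lem-trivial} give the statement with
$$
M=\nu(U),\qquad\varepsilon_0(a)=\sum_{m_k\equiv a\ (\mathrm{mod}\ d)}e_k .\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Take $M$, $\varepsilon_0$, $b$ and $c$ from Theorem~\ref{thmB}, and set
$$
\varepsilon(a)=\varepsilon_0(a)+\frac{2M}{d-1},\qquad\alpha_\lambda=b^{1/2}c^{\lambda/d}.
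$$
Then $\alpha_\lambda^w\in K^\times$. For $\lambda\in(\ZZ/d)^\times$ we have $\sum_a\{a\lambda/d\}=(d-1)/2$. Hence $\sum_a\varepsilon(a)\{a\lambda/d\}=\nu_\lambda(X)$, which is (i) by \eqref{dictionary}.

Gauss's formula $\prod_{a=1}^{d-1}\Gamma(a/d)=d^{-1/2}(2\pi)^{(d-1)/2}$ shows that
$$
(2\pi i)^M=i^M\,d^{\frac{M}{d-1}}\prod_{a=1}^{d-1}\Gamma\Bigl(1-\frac ad\Bigr)^{\frac{2M}{d-1}},
$$
and the factor $i^Md^{\frac{M}{d-1}}$ lies in $L^\times$. Substitute this into the formula for $\Pi_\lambda(X)$ in Theorem~\ref{thmB}, and replace the index $a$ by $a/\lambda$ there. In view of \eqref{dictionary}, the result is (ii).
\end{proof}

\end{document}
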